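\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,graphicx,a4wide}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator*{\bigfree}{\raisebox{-0.6ex}{\scalebox{2}{$\ast$}}}
\DeclareMathOperator{\lat}{lat}
\DeclareMathOperator{\FBL}{FBL}
\newcommand{\R}{\mathbb R}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\title{Free Decompositions of Banach Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the ways in which a Banach lattice can be written as a free product. We construct a Banach lattice $X$, not isomorphic to any free Banach lattice, such that $X*X$ is lattice isomorphic to $\FBL[\ell_1]$. This answers a question of Mart\'inez-Fern\'andez and Tradacete in the negative. The isometric situation is the opposite. For every Banach space $E$, the isometric free decompositions of $\FBL[E]$ are exactly those induced by $\ell_1$-decompositions of $E$, so isometric free factors of free Banach lattices are free. Moreover, any two isometric free decompositions of an arbitrary Banach lattice have isometric refinements. Finally, a finite free product of Banach lattices with the principal projection property and dimension at least three determines its factors up to lattice isomorphism.
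\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two basic questions accompany every notion of free product: whether the factors can be recovered from the product, and whether the factors of a free object are free. For groups, both have positive answers by the theorems of Kurosh and Nielsen--Schreier \cite{LS}. For lattices, Gr\"atzer and Sichler \cite{GS} obtained common refinements of free decompositions. For Banach spaces and contractions, where free products are $\ell_1$-sums, the corresponding theory is the $L$-structure of Cunningham \cite{Cun}.

Free Banach lattices were introduced over sets by de Pagter and Wickstead \cite{dPW}, and over Banach spaces by Avil\'es, Rodr\'iguez and Tradacete \cite{ART}. Free products of Banach lattices were constructed by Mart\'inez-Fern\'andez and Tradacete \cite{MT1}, who related them to vector lattice free products in \cite{MT2}. Using the double suspension theorem, they found a free product, isomorphic to a free Banach lattice, in which one factor is not free. They also posed the following question in the introduction of \cite{MT1}:
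\begin{quote}
If $\FBL[\ell_1]$ is the free product of $X$ and $Y$, must $X$ or $Y$ be isomorphic to $\FBL[\ell_1]$?
\end{quote}
The purpose of this paper is to answer this question, both up to isomorphism and up to isometry, and to prove uniqueness theorems for free decompositions.

Our first main result gives a negative answer up to isomorphism. To each compact polyhedron $K$ we attach a Banach lattice $F_K$ which remembers the homotopy groups of $K$. We prove that
\[
 F_K*F_L\simeq\FBL[\ell_1]\quad\Longleftrightarrow\quad\text{the join }K*L\text{ is contractible}
\]
(Theorem~\ref{theo:join}). A suitable acyclic polyhedron then yields a Banach lattice $X$ which is not isomorphic to any free Banach lattice, although $X*X\simeq\FBL[\ell_1]$ (Corollary~\ref{cor:root}). The use of joins comes from \cite{MT1}. The main topological ingredient here is Edwards' theorem on factors of the Hilbert cube, which extends work of West \cite{West}.

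Up to isometry the answer is positive, in a strong form. If $\FBL[E]$ is isometrically the free product of closed sublattices $X_i$, then $E$ is the $\ell_1$-sum of the subspaces $E\cap X_i$, and $X_i=\FBL[E\cap X_i]$ (Theorem~\ref{theo:free-factors}). No assumption is made on $E$, whose unit ball may have no extreme points. The proof passes to an auxiliary dual Banach space, and there combines the theorems of Krein--Milman, Bishop--Phelps and Schauder--Tychonoff. For arbitrary Banach lattices, any two isometric free decompositions have isometric refinements (Theorem~\ref{theo:refinement}). This gives unique factorization and cancellation of indecomposable factors.

Our last result shows that isomorphic uniqueness survives for the classical lattices. If $X_1,\ldots,X_n$ have the principal projection property and dimension at least three, then every isomorphic free decomposition of $X_1*\cdots*X_n$ is obtained by grouping these factors (Theorem~\ref{theo:kurosh}). For instance, $L_p[0,1]*L_q[0,1]$ determines $\{p,q\}$. The topological part of the argument is in the tradition of the uniqueness theorems of Borsuk \cite{Bor} and Patkowska \cite{Pat} for products of one-dimensional spaces.

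The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and records a domination lemma. Section~\ref{sec:root} contains the counterexample, and Section~\ref{sec:refinement} the refinement theorem. Section~\ref{sec:points} describes the real homomorphisms on countably generated sublattices. This description is applied to isometric factors of free Banach lattices in Section~\ref{sec:isometric}, and to isomorphic uniqueness in Section~\ref{sec:kurosh}.

\subsection{Scope}
We do not decide whether $\FBL[E]$ determines $E$ isometrically, which is known when the duals are smooth \cite[Section~10]{OTTT}. We only obtain that it determines the $L$-structure of $E$ (Corollary~\ref{cor:L}). The proofs below have not been formalized.

\section{Preliminaries on free products}\label{sec:prelim}

Scalars are real, and \emph{homomorphism} means lattice homomorphism. We write $\simeq$ for lattice isomorphism, $\equiv$ for lattice isometry, and $\lat(A)$ for the vector sublattice generated by $A$. See \cite{MN} for background.

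The free Banach lattice $\FBL[E]$ contains $E$, and each operator from $E$ into a Banach lattice extends uniquely to a homomorphism of the same norm. By \cite{ART}, it is a lattice of positively homogeneous functions on $E^*$ which are weak$^*$ continuous on bounded sets, and its real homomorphisms are the evaluations at points of $E^*$.

A \emph{free decomposition} $Z=\bigfree_{i\in I}X_i$ is a family of closed sublattices such that contractive homomorphisms from the $X_i$ into a Banach lattice always have a unique common extension to a contractive homomorphism on $Z$. It is thus an isometric notion. For $S\subseteq I$, let $P_S:Z\to Z$ be the homomorphism which is the identity on $X_i$ for $i\in S$ and zero on the other factors. Its range is $X_S=\bigfree_{i\in S}X_i$. We write $P_i$ for $P_{\{i\}}$.

If $N$ is the closed ideal generated by closed ideals $N_i\subseteq X_i$, comparison of universal properties gives
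\begin{equation}\label{eq:quotient}
 Z/N\equiv\bigfree_{i\in I}X_i/N_i .
\end{equation}
In particular, $\ker P_S$ is the closed ideal generated by the $X_i$ with $i\notin S$.

We use two results of Mart\'inez-Fern\'andez and Tradacete. The first is \cite[Theorem~6.2]{MT1}. The second follows from \cite[Proposition~4.11 and Theorem~5.1]{MT2} by induction.

\begin{theo}\label{theo:MT}
\begin{enumerate}
\item For nonempty compact Hausdorff spaces $T,T'$ we have $C(T)*C(T')\simeq C(T*T')$. The canonical maps are $f\mapsto(1-t)f$ and $g\mapsto tg$, where $t\in[0,1]$ is the parameter of the join.
\item If $Z=X_1*\cdots*X_n$ and $V_i\subseteq X_i$ are vector sublattices, then $\lat(V_1\cup\cdots\cup V_n)$ is the free product of the $V_i$ among Archimedean vector lattices.
\end{enumerate}
\end{theo}

The next lemma is a series version of the description of unit balls as closed solid convex hulls (compare \cite[Section~3]{MT1}).

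\begin{lema}\label{lema:domination}
Let $z\in Z$ and $\varepsilon>0$.
\begin{enumerate}
\item If $Z=\bigfree_iX_i$, there are $a_i\in(X_i)_+$ with $|z|\leq\sum_ia_i$ and $\sum_i\|a_i\|\leq\|z\|+\varepsilon$. Consequently, $\sum_i\|P_iz\|\leq\|z\|$.
\item If $Z=\FBL[E]$, there are $e_j\in E$ with $|z|\leq\sum_{j=1}^\infty|e_j|$ and $\sum_j\|e_j\|\leq\|z\|+\varepsilon$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $Z_0$ be the dense sublattice generated by the factors, respectively by $E$. For $z\in Z_0$, let $\rho(z)$ be the infimum of the sums of norms over all finite dominations of the stated form. This is a lattice seminorm which is at most the norm on the generators. Applying the universal property to the Hausdorff completion of $(Z_0,\rho)$ gives $\rho\leq\|\cdot\|$. In general, write $z=\sum_kz_k$ with $z_k\in Z_0$ and $\sum_k\|z_k\|\leq\|z\|+\varepsilon/2$, and add dominations of the $z_k$. The last assertion in (1) follows from $|P_iz|\leq a_i$.
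\end{proof}

\section{Non-free square roots of \texorpdfstring{$\FBL[\ell_1]$}{FBL[l1]}}\label{sec:root}

\subsection{Weighted compact spaces}

\begin{defin}
Let $T$ be a nonempty compact Hausdorff space and $w=(w_k)_{k\geq1}$ a sequence in $C(T)_+$, whose terms we call \emph{weights}. The Banach lattice $G(T,w)$ is the Hausdorff completion of $C(T)$ under
\[
 \|f\|_w=\inf\Big\{\sum_{k=0}^na_k:\ n\geq0,\ a_k\geq0,\ |f|\leq a_0+\sum_{k=1}^na_kw_k\Big\}.
\]
\end{defin}

Homomorphisms from $G(T,w)$ into a Banach lattice $Z$ correspond to homomorphisms $S:C(T)\to Z$ with $\sup_k\|Sw_k\|<\infty$. Two consequences will be used. First, a homeomorphism $h:T\to T'$ induces an isomorphism $G(T,w)\simeq G(T',w')$ as soon as
\[
 \sup_k\|w'_k\circ h\|_w<\infty\qquad\text{and}\qquad\sup_k\|w_k\circ h^{-1}\|_{w'}<\infty .
\]
Second,
\begin{equation}\label{eq:Gjoin}
 G(T,w)*G(T',w')\simeq G(T*T',v),\qquad v_k=(1-t)w_k+tw_k'.
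\end{equation}
Indeed, by Theorem~\ref{theo:MT}(1), homomorphisms on $C(T*T')$ correspond to pairs $(S,S')$ of homomorphisms on $C(T)$ and $C(T')$. The positive elements $Sw_k+S'w'_k$ form a bounded sequence exactly when $(Sw_k)$ and $(S'w_k')$ do. Thus both sides of \eqref{eq:Gjoin} have the same universal property.

Let $Q=[0,1]^{\mathbb N}$ be the Hilbert cube, and put
\[
 R_k=2^{\lceil k/2\rceil},\qquad W=\prod_{k\geq1}[0,R_k].
\]
For a nonempty compact metric space $M$, define
\[
 F_M=G(W\times M,w),
\]
where the weights $w_k$ are the coordinates of $W$. When $M$ is a point we write $F$.

\begin{lema}\label{lema:F}
$F\simeq\FBL[\ell_1]$.
\end{lema}

\begin{proof}
It suffices to give bijections between the homomorphisms $F\to Z$ and $\FBL[\ell_1]\to Z$ which are natural in the Banach lattice $Z$.

By the Kakutani and Stone--Weierstrass theorems, homomorphisms $C(W)\to Z$ correspond to families $s=S1$, $x_k=Sw_k$ with $0\leq x_k\leq R_ks$. Those which extend to $F$ are the ones with $(x_k)$ norm bounded. Since $\sum_k1/R_k<\infty$, the supremum in
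\[
 x_0=s-\sup_{k\geq1}x_k/R_k
\]
is then a norm limit of finite suprema. This formula gives a bijection onto the set of all bounded sequences $(x_k)_{k\geq0}$ in $Z_+$.

Homomorphisms $\FBL[\ell_1]\to Z$ correspond to bounded sequences $(z_k)_{k\geq1}$ in $Z$. Given such a sequence, let
\begin{equation}\label{eq:forward}
 m_k=\sum_{j>k}2^{k+1-j}z_j^+\quad(k\geq0),\qquad x_0=m_0,\qquad x_k=z_k^-+\tfrac12m_k\quad(k\geq1).
\end{equation}
Since $m_{k-1}=z_k^++\frac12m_k$, we have
\begin{equation}\label{eq:backward}
 m_0=x_0,\qquad z_k=m_{k-1}-x_k,\qquad m_k=2(m_{k-1}\wedge x_k)\qquad(k\geq1).
\end{equation}
Conversely, given a bounded sequence $(x_k)_{k\geq0}$ in $Z_+$, define $m_k$ and $z_k$ recursively by \eqref{eq:backward}. These sequences are bounded because $0\leq m_k\leq2x_k$. They satisfy $z_k^+=m_{k-1}-\frac12m_k$ and $z_k^-=x_k-\frac12m_k$, and iterating the first identity gives \eqref{eq:forward}. So we have a bijection. All the formulas commute with homomorphisms of Banach lattices, which is the required naturality.
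\end{proof}

For a Banach lattice $Z$, let $\Sigma(Z)$ be the set of nonzero homomorphisms $Z\to\R$ with the weak$^*$ topology. It is an isomorphic invariant, and its compact subsets are norm bounded.

\begin{lema}\label{lema:sigma}
The spaces $\Sigma(F_M)$ and $M$ are weakly homotopy equivalent. For every Banach space $E$, each fundamental group of $\Sigma(\FBL[E])$ is trivial or infinite cyclic.
\end{lema}

\begin{proof}
The points of $\Sigma(F_M)$ are the functionals $c\,\delta_{(w,m)}$, with $c>0$, $w\in W\cap\ell_\infty$ and $m\in M$. Such a functional has norm $c\max\{1,\|w\|_\infty\}$. On bounded sets, weak$^*$ convergence is convergence of $(c,w,m)$. The map $(c,w,m)\mapsto m$ is therefore a retraction onto the copy $\{(1,0)\}\times M$ of $M$. The deformation $((1-\tau)c+\tau,(1-\tau)w,m)$ stays bounded on each compact set, and so is continuous there. This proves the first assertion.

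Next, $\Sigma(\FBL[E])$ and $(E^*\setminus\{0\},w^*)$ have the same compact subspaces. The finite-dimensional case is clear. Suppose that $E$ is infinite-dimensional, and take a loop in $E^*\setminus\{0\}$. By compactness, there is $E_0\subseteq E$ with $3\leq\dim E_0<\infty$ such that no point of the loop vanishes on $E_0$. The projection along $E_0^\perp$ gives a linear homotopy, avoiding $0$, to a loop in a punctured space of dimension $\dim E_0$. That loop is null-homotopic.
\end{proof}

\subsection{Free products of the lattices \texorpdfstring{$F_K$}{FK}}

Write $\lambda_t(a,b)=(1-t)a+tb$.

\begin{lema}\label{lema:square}
For every $R\geq1$ there are continuous families of maps $\alpha_t:[0,R]^2\to[0,R]$, for $0\leq t\leq1$, and $\beta_t:[0,R]^2\to[0,1]$, for $0<t<1$, such that:
\begin{enumerate}
\item $(\alpha_t,\beta_t)$ is a homeomorphism onto $[0,R]\times[0,1]$ for $0<t<1$;
\item $|\alpha_t-\lambda_t|\leq1$ for all $t$, and $\alpha_0=\lambda_0$, $\alpha_1=\lambda_1$.
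\end{enumerate}
\end{lema}

\begin{proof}
Put $\eta=t(1-t)$ and $D_t=\{p\in[0,R]^2:\eta\leq\lambda_t(p)\leq R-\eta\}$. This convex set contains the image of the square under the homothety of ratio $1-2\eta/R$ about its center. Let $r_t:[0,R]^2\to D_t$ be the homeomorphism which contracts each radius of the square linearly onto its part in $D_t$. It depends continuously on $t$, and $|\lambda_t\circ r_t-\lambda_t|\leq\eta$. Set
\[
 \alpha_t=R\,\frac{\lambda_t\circ r_t-\eta}{R-2\eta}.
\]
Then $|\alpha_t-\lambda_t|\leq2\eta$, which gives (2). For $0<t<1$, the level sets of $\lambda_t$ in $D_t$ are nondegenerate segments whose endpoints depend continuously on $t$ and on the level. Let $\beta_t(p)\in[0,1]$ be the relative position of $r_t(p)$ on its segment, measured from the left endpoint. This gives (1).
\end{proof}

\begin{theo}\label{theo:join}
Let $K$ and $L$ be nonempty compact polyhedra. Then $F_K*F_L\simeq\FBL[\ell_1]$ if and only if $K*L$ is contractible.
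\end{theo}

\begin{proof}
Let $N$ be the quotient of $K\times L\times Q\times[0,1]$ in which the end $t=0$ is projected onto $K$ and the end $t=1$ onto $L$. Being a double mapping cylinder of maps between compact ANRs, it is a compact ANR \cite[Chapter~V]{BorR}. Since $Q$ is contractible, $N$ is homotopy equivalent to $K*L$.

Let $\alpha^k,\beta^k$ be given by Lemma~\ref{lema:square} for $R=R_k$. Define $h:(W\times K)*(W\times L)\to W\times N$ by
\[
 h[(w,a),(w',b),t]=\Big(\big(\alpha^k_t(w_k,w'_k)\big)_k,\ \big[a,b,(\beta_t^k(w_k,w_k'))_k,t\big]\Big).
\]
At $t=0$ this means $(w,a)$, and at $t=1$ it means $(w',b)$. The map $h$ is bijective by Lemma~\ref{lema:square}. It is continuous, also at the two ends, because the compact factor containing the $\beta^k_t$ is collapsed there. Hence it is a homeomorphism. The $k$th weight of $W\times N$, composed with $h$, differs from $(1-t)w_k+tw_k'$ by at most $1$. By \eqref{eq:Gjoin},
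\begin{equation}\label{eq:FN}
 F_K*F_L\simeq F_N .
\end{equation}
If $F_N\simeq\FBL[\ell_1]\simeq F$, Lemma~\ref{lema:sigma} shows that the polyhedron $K*L$ is weakly contractible, hence contractible.

Conversely, suppose that $K*L$ is contractible. Edwards' theorem says that the product of a compact ANR with $Q$ is a $Q$-manifold, and a compact contractible $Q$-manifold is homeomorphic to $Q$; see \cite[Theorems~44.1 and~22.1]{Chap}. Thus $Q\times N$ is homeomorphic to $Q$.

It remains to produce a factor $Q$. Let $W'=\prod_k[0,2^k]$, with coordinates $u_k$. Apply Lemma~\ref{lema:square}, with $t=1/2$, to each pair $(w_{2k-1},w_{2k})$. We obtain a homeomorphism $W\to W'\times Q$ under which
\[
 \big|u_k-\tfrac12(w_{2k-1}+w_{2k})\big|\leq1 .
\]
Hence $F_M\simeq G(W'\times Q\times M,u)$ for every $M$. Using this for $N$ and for a point,
\[
 F_N\simeq G(W'\times Q\times N,u)\simeq G(W'\times Q,u)\simeq F .
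\]
The result follows from \eqref{eq:FN} and Lemma~\ref{lema:F}.
\end{proof}

\begin{cor}\label{cor:root}
There is a separable Banach lattice $X$, not lattice isomorphic to $\FBL[E]$ for any Banach space $E$, such that $X*X\simeq\FBL[\ell_1]$.
\end{cor}

\begin{proof}
Let $K$ be the Poincar\'e homology sphere with the interior of a $3$-simplex removed. It is acyclic, and its fundamental group has order $120$. The join $K*K$ is simply connected and acyclic, hence contractible. Take $X=F_K$, and apply Theorem~\ref{theo:join} and Lemma~\ref{lema:sigma}.
\end{proof}

\section{Isometric refinements}\label{sec:refinement}

\begin{theo}\label{theo:refinement}
Let $Z=\bigfree_{i\in I}X_i=\bigfree_{j\in J}Y_j$ be two free decompositions of a Banach lattice, with projections $P_i$ and $Q_j$. Put $Z_{ij}=Z/(\ker P_i+\ker Q_j)$. Then
\[
 X_i\equiv\bigfree_{j\in J}Z_{ij}\qquad\text{and}\qquad Y_j\equiv\bigfree_{i\in I}Z_{ij}.
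\]
\end{theo}

\begin{proof}
Recall that a sum of two closed ideals is closed. Fix $i$ and let $N=\ker P_i$. Take $x\in(X_k)_+$ with $k\neq i$, and $\varepsilon>0$. Two applications of Lemma~\ref{lema:domination} give $b_j\in(Y_j)_+$ and $a_{lj}\in(X_l)_+$ with
\[
 x\leq\sum_jb_j,\qquad b_j\leq\sum_la_{lj},\qquad\sum_{l,j}\|a_{lj}\|\leq\|x\|+\varepsilon .
\]
Applying $P_k$ gives $x\leq\sum_ja_{kj}$. Hence $\sum_j\|a_{kj}\|\geq\|x\|$, and so $\sum_j\|a_{ij}\|\leq\varepsilon$.

Now $0\leq P_iQ_jx\leq P_ib_j\leq a_{ij}$ and $\varepsilon$ is arbitrary, so $P_iQ_jx=0$. Since the $X_k$ with $k\neq i$ generate the closed ideal $N$, it follows that $Q_jN\subseteq N$. Thus $Q_jN=N\cap Y_j$. Moreover, $b_j=Q_jb_j$ yields
\[
 x\leq\sum_j\sum_{l\neq i}Q_ja_{lj}+\sum_jQ_ja_{ij}.
\]
The first sum lies in the closed ideal generated by the sets $N\cap Y_j$, and the second has norm at most $\varepsilon$. Therefore these sets generate $N$. By \eqref{eq:quotient},
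\[
 X_i\equiv Z/N\equiv\bigfree_jY_j/Q_jN\equiv\bigfree_jZ_{ij}.
\]
The other formula is symmetric.
\end{proof}

Call a nonzero Banach lattice \emph{indecomposable} if it has no free decomposition with two nonzero factors. In $X*Y$ we have $\|a\vee b\|=\|a\|+\|b\|$ for $a\in X_+$ and $b\in Y_+$, by Lemma~\ref{lema:domination}. Thus nonzero AM-spaces are indecomposable. Theorem~\ref{theo:kurosh} provides further examples.

\begin{cor}\label{cor:unique}
A free decomposition into indecomposable factors is unique up to lattice isometry and permutation of the factors. If $X$ is indecomposable and $X*A\equiv X*B$, then $A\equiv B$.
\end{cor}

\begin{proof}
In the first case, each row and each column of $(Z_{ij})$ has exactly one nonzero entry. In the second, the rows of a $2\times2$ matrix $(Z_{ij})$ give $X$ and $A$, and its columns give $X$ and $B$. If $Z_{11}\neq0$, then $Z_{12}=Z_{21}=0$ and $A\equiv Z_{22}\equiv B$. Otherwise $Z_{12}\equiv X\equiv Z_{21}$, and $A\equiv X*Z_{22}\equiv B$.
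\end{proof}

\begin{ex}
The factors are not unique as sublattices. The lattice $\R*C(S^1)$ consists of the continuous functions on the disc, with norm $\inf\{a+b:a,b\geq0,\ |f|\leq a(1-t)+bt\}$, where $t$ is the radius. Rotating the circle of radius $t$ through the angle $t$ induces a lattice isometry which moves the factor $C(S^1)$.
\end{ex}

\section{Real homomorphisms on countably generated sublattices}\label{sec:points}

A Banach lattice may have no nonzero real homomorphisms, but its countably generated sublattices have many. For a vector lattice $V$, let $V^\sharp$ be the set of all homomorphisms $V\to\R$, including zero, with the topology of pointwise convergence. It is closed in $\R^V$.

Throughout, $A$ denotes a countable rational vector sublattice of a Banach lattice $Z$, and $V=\lat(A)$. Since $V$ lies in a principal ideal of $Z$, Kakutani's theorem shows that $V^\sharp$ separates the points of $V$.

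A \emph{rule} assigns a countable subset of $Z$ to each finite subset of $Z$. We say that a statement holds for \emph{almost all} $A$ if it holds whenever $A$ is closed under a suitable rule. Finitely many rules can be combined into one, and every countable subset of $Z$ lies in some $A$ closed under a given rule.

\begin{lema}\label{lema:points}
Let $Z=X_1*\cdots*X_n$. For almost all $A$:
\begin{enumerate}
\item $V$ is invariant under every $P_S$, and $V_i:=V\cap X_i=\lat(A\cap X_i)$;
\item every element of $V$ is dominated in modulus by a sum $a_1+\cdots+a_n$ with $a_i\in A\cap(X_i)_+$;
\item restriction is a homeomorphism of $V^\sharp$ onto $V_1^\sharp\times\cdots\times V_n^\sharp$.
\end{enumerate}
\end{lema}

\begin{proof}
For $z\in Z$, choose $z_m\in\lat(\bigcup_iX_i)$ with $\|z-z_m\|\leq4^{-m}$. Lemma~\ref{lema:domination}, applied to $\sum_m2^m|z-z_m|$, gives $a_i\in(X_i)_+$ with $|z-z_m|\leq2^{-m}\sum_ia_i$. Require that, along with $z$, the set $A$ contain all $P_Sz$, the $a_i$, and the elements of the factors occurring in chosen expressions for the $z_m$. Then (1) holds.

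Let $V_0=\lat(\bigcup_iV_i)$. For every $z\in V$ there are $z_m,u\in V_0$ with
\begin{equation}\label{eq:ru}
 |z-z_m|\leq2^{-m}u\qquad(m\geq1),
\end{equation}
because the elements with this property form a vector sublattice containing $A$. This gives (2). By Theorem~\ref{theo:MT}(2), restriction identifies $V_0^\sharp$ with $\prod_iV_i^\sharp$, and this is a homeomorphism. By \eqref{eq:ru}, each $x\in V_0^\sharp$ has a unique extension to a homomorphism on $V$, given by $x(z)=\lim_mx(z_m)$. The convergence is locally uniform in $x$, so the extension is continuous in $x$.
\end{proof}

\begin{lema}\label{lema:linear}
Let $Z=\FBL[E]$ and $E_0=\operatorname{span}(A\cap E)$. For almost all $A$, restriction to $E_0$ maps $V^\sharp$ injectively onto a linear subspace of the algebraic dual of $E_0$.
\end{lema}

\begin{proof}
As in the preceding proof, we can arrange that each $z\in V$ satisfies \eqref{eq:ru} with $z_m\in\lat(E_0)$ and $u\in V$. This gives injectivity. By Lemma~\ref{lema:domination}(2), we can also arrange that each $z\in V$ is dominated in modulus by some $\sigma_z\in V$ which is a seminorm on $E^*$.

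We claim that evaluations at points of $E^*$ are dense in $V^\sharp$. Let $x\in V^\sharp$, $z_1,\ldots,z_k\in V$ and $c=(x(z_i))_i$; we may assume that $c\neq0$. For $\varepsilon>0$, consider the lattice-linear function
\[
 g(s)=\Big(\varepsilon\|s\|_\infty-\big\|\,\|c\|_\infty s-\|s\|_\infty c\,\big\|_\infty\Big)^+\qquad(s\in\R^k).
\]
As $g(c)>0$, the element $g(z_1,\ldots,z_k)$ is nonzero, so it is positive at some point of $E^*$. At a suitable positive multiple of that point, $(z_i)_i$ is within $\varepsilon$ of $c$. This proves the claim.

Given $x,y\in V^\sharp$ and $\lambda\in\R$, take nets $(x_\alpha^*)$ and $(y_\alpha^*)$ in $E^*$ whose evaluations converge to $x$ and $y$. For each $z\in V$, the numbers
\[
 |z(\lambda x^*_\alpha+y_\alpha^*)|\leq|\lambda|\,\sigma_z(x_\alpha^*)+\sigma_z(y_\alpha^*)
\]
are eventually bounded. A limit along an ultrafilter gives an element of $V^\sharp$ which equals $\lambda x+y$ on $E_0$.
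\end{proof}

In this situation we regard $V^\sharp$ as a vector space, with the operations of the dual of $E_0$.

\section{Isometric free factors of free Banach lattices}\label{sec:isometric}

The key step is a rigidity property of homotopies that preserve a modulus.

\begin{prop}\label{prop:homotopy}
Let $D=G^*$ be a dual Banach space and $\iota:D\to L$ a linear isometric embedding into an AL-space. Let $\psi_t:D\to D$, $0\leq t\leq1$, be positively homogeneous maps such that $(t,x)\mapsto\psi_t(x)$ is weak$^*$ continuous on $[0,1]\times B_D$ and
\[
 |\iota\psi_t(x)|=|\iota x|\qquad(x\in D).
\]
If $\psi_1$ is the identity, then so is every $\psi_t$.
\end{prop}

\begin{proof}
Fix $g\in G$ of norm one, and let $C=\{x\in D:x(g)=\|x\|\}$. This is a convex cone on which the norm is additive and weak$^*$ continuous. The sets $C_r=C\cap rB_D$ are weak$^*$ compact.

In an AL-space, $|f'|\leq|f|$ implies
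\begin{equation}\label{eq:AL}
 \|f+f'\|+\|f-f'\|=2\|f\|.
\end{equation}
For $x\in C$ we therefore have
\[
 \|x+\psi_t(x)\|+\|x-\psi_t(x)\|=2x(g)=(x+\psi_t(x))(g)+(x-\psi_t(x))(g).
\]
It follows that $x-\psi_t(x)\in C$.

The set $J$ of those $t$ for which $\psi_t$ is the identity on $C$ is closed and contains $1$. We show that it is open. Let $t_0\in J$. The function $\|x-\psi_t(x)\|=(x-\psi_t(x))(g)$ is continuous on $[0,1]\times C_2$, so for $t$ near $t_0$ it is at most $1$ on $C_2$. For such $t$ and for $x_0\in C_1$, the map
\[
 v\longmapsto(x_0+v)-\psi_t(x_0+v)
\]
sends $C_1$ continuously into itself. The Schauder--Tychonoff theorem gives a fixed point $v$, and then $\psi_t(x_0+v)=x_0$. Taking norms,
\[
 \|x_0\|=\|x_0+v\|=\|x_0\|+\|v\|.
\]
Thus $v=0$ and $\psi_t(x_0)=x_0$. By homogeneity, $t\in J$.

Consequently every $\psi_t$ fixes all norm-attaining functionals on $G$. These are norm dense in $D$ by the Bishop--Phelps theorem \cite{BP}, and the conclusion follows by continuity.
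\end{proof}

To construct the AL-space, we dominate alternately by elements of $E$ and by elements of a free factor.

\begin{lema}\label{lema:chain}
Let $Z=\FBL[E]=X*Y$ and $a\in X_+$. There are $a=a_0\leq a_1\leq\cdots$ in $X$ with $\|a_k\|\leq\|a\|+1$, an element $u\in Z_+$, and, for each $k\geq0$, finite families $(e_{kj})_j$ in $E$ and $(a_{kj})_j$ in $X_+$, such that
\begin{equation}\label{eq:chain}
 a_k\leq\sum_j|e_{kj}|+2^{-k}u,\qquad\sum_j(|e_{kj}|-a_{kj})^+\leq2^{-k}u,\qquad\sum_ja_{kj}\leq a_{k+1}.
\end{equation}
\end{lema}

\begin{proof}
Let $P$ be the projection onto $X$. Given $a_k$, put $\eta=4^{-k-1}$. Truncating the series in Lemma~\ref{lema:domination}(2) gives finitely many $e_{kj}\in E$ and some $d_k\in Z_+$ with
\[
 a_k\leq\sum_j|e_{kj}|+d_k,\qquad\|d_k\|\leq\eta,\qquad\sum_j\|e_{kj}\|\leq\|a_k\|+\eta .
\]
By Lemma~\ref{lema:domination}(1), there are $a_{kj}\in X_+$ and $b_{kj}\in Y_+$ with $|e_{kj}|\leq a_{kj}+b_{kj}$ and $\sum_j(\|a_{kj}\|+\|b_{kj}\|)\leq\|a_k\|+2\eta$. Applying $P$, we obtain
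\[
 a_k\leq a_{k+1}:=\sum_ja_{kj}+Pd_k .
\]
Hence $\|a_{k+1}\|\leq\|a_k\|+3\eta$. Also $\sum_j\|a_{kj}\|\geq\|a_k\|-\eta$, so that $\sum_j\|b_{kj}\|\leq3\eta$. Take $u=\sum_k2^k\big(d_k+\sum_jb_{kj}\big)$.
\end{proof}

\begin{theo}\label{theo:free-factors}
Let $E$ be a Banach space and $\FBL[E]=\bigfree_{i\in I}X_i$ a free decomposition. Then $E$ is isometrically the $\ell_1$-sum of the subspaces $E_i=E\cap X_i$, and $X_i$ is the canonical copy of $\FBL[E_i]$, that is, the closed sublattice generated by $E_i$.
\end{theo}

\begin{proof}
First consider two factors, $\FBL[E]=X*Y$, with projections $P$ and $P'$. Fix $e\in E$. We will prove that
\begin{equation}\label{eq:goal}
 Pe\in E\qquad\text{and}\qquad e=Pe+P'e .
\end{equation}
Choose $A$ containing $e$ and satisfying Lemmas~\ref{lema:points} and~\ref{lema:linear}. Require also that $A$ contain the elements provided by Lemma~\ref{lema:chain} for each $a\in A\cap X_+$, and the corresponding elements for $Y$.

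\smallskip\noindent\emph{Step 1: an auxiliary dual space.}
Let $a\in A\cap X_+$. For $x\in V^\sharp$, the inequalities \eqref{eq:chain} give
\[
 p_a(x):=\sup_kx(a_k)=\lim_k\sum_j|x(e_{kj})|\in[0,\infty].
\]
The first expression shows that $p_a$ is lower semicontinuous and depends only on $x|_{V\cap X}$. The second shows that it is an extended seminorm. If $p_a(x)<\infty$, then \eqref{eq:chain} also gives
\begin{equation}\label{eq:modulus}
 \sum_j\big|\,x(a_{kj})-|x(e_{kj})|\,\big|\leq x(a_{k+1})-x(a_k)+3\cdot2^{-k}x(u)\longrightarrow0 .
\end{equation}
For such $x$, let $\iota_ax$ be the class of the sequence $\big((x(e_{kj}))_j\big)_k$ in a fixed ultrapower of $\ell_1$ over a nonprincipal ultrafilter. This ultrapower is an AL-space, $\iota_a$ is linear, and $\|\iota_ax\|=p_a(x)$. By \eqref{eq:modulus}, $|\iota_ax|$ is the class of $\big((x(a_{kj}))_j\big)_k$.

Choose $c_a>0$ with $\sum_ac_a(1+\|a\|)<\infty$, where $a$ ranges over $A\cap X_+$. Put $p_X=\sum_ac_ap_a$ and $\iota_X=(c_a\iota_a)_a$, with values in the $\ell_1$-sum of the ultrapowers. Define $p_Y$ and $\iota_Y$ in the same way. Let
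\[
 D=\{x\in V^\sharp:\|x\|:=p_X(x)+p_Y(x)<\infty\},\qquad\iota=(\iota_X,\iota_Y).
\]
By Lemma~\ref{lema:points}(2), for each $z\in V$ there is $C_z$ with $|x(z)|\leq C_z\|x\|$. So $D$ is a normed space, $\iota$ embeds it isometrically into an AL-space, and $B_D$ is compact in $V^\sharp$. On $B_D$, the topology of $V^\sharp$ coincides with the weaker Hausdorff topology $\sigma(D,E_0)$, which is locally convex. By the Dixmier--Ng theorem \cite{Ng}, $D$ is a dual Banach space whose weak$^*$ topology agrees with this one on $B_D$.

For $x\in D$ and $0\leq t\leq1$, Lemma~\ref{lema:points}(3) provides $r_tx\in V^\sharp$ equal to $x$ on $V\cap X$ and to $tx$ on $V\cap Y$. Then $r_tx\in D$, and
\begin{equation}\label{eq:rt}
 |\iota_Xr_tx|=|\iota_Xx|,\qquad|\iota_Yr_tx|=t|\iota_Yx|,\qquad r_1x=x,\qquad r_0x=x\circ P .
\end{equation}
The maps $r_t$ are positively homogeneous and jointly weak$^*$ continuous on $[0,1]\times B_D$.

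\smallskip\noindent\emph{Step 2: $D$ is the direct sum of $D_X=\ker\iota_Y$ and $D_Y=\ker\iota_X$.}
We may assume $D\neq0$. Let $x$ be an extreme point of $B_D$, and put $y=r_0x\in D_X$. By \eqref{eq:rt} and \eqref{eq:AL}, $\|x+y\|+\|x-y\|=2\|x\|$. Extremality forces $y\in\R x$. If $y\neq0$, then $x\in D_X$. If $y=0$, then $x\in D_Y$ by \eqref{eq:rt}.

The unit balls of $D_X$ and $D_Y$ are weak$^*$ compact, since $p_X$ and $p_Y$ are lower semicontinuous. The convex hull of their union is therefore compact, and it equals $B_D$ by the Krein--Milman theorem. Hence $D=D_X\oplus_1D_Y$. By compactness, the associated linear projections $\Lambda_X$ and $\Lambda_Y$ are weak$^*$ continuous on $B_D$.

\smallskip\noindent\emph{Step 3: linearity.}
Define
\[
 \psi_t(x)=\Lambda_Xr_tx+\Lambda_Yx .
\]
Then $\iota_X\psi_t(x)=\iota_Xr_tx$ and $\iota_Y\psi_t(x)=\iota_Yx$. By \eqref{eq:rt}, Proposition~\ref{prop:homotopy} applies, so $\psi_0$ is the identity. Since $r_0x\in D_X$, this says that $x\circ P=\Lambda_Xx$ for all $x\in D$. By symmetry, $x\circ P'=\Lambda_Yx$.

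Evaluation at $x^*\in E^*$ defines an element $\hat x^*\in V^\sharp$ which depends linearly on $x^*$. It belongs to $D$, because $p_a(\hat x^*)\leq(\|a\|+1)\|x^*\|$ and likewise for $Y$. We obtain
\[
 (Pe)(x^*)=(\Lambda_X\hat x^*)(e),\qquad(P'e)(x^*)=(\Lambda_Y\hat x^*)(e).
\]
Thus $Pe+P'e=e$, and $Pe$ is a linear function on $E^*$. As it is weak$^*$ continuous on bounded sets, it belongs to $E$. This proves \eqref{eq:goal}.

\smallskip\noindent\emph{Step 4: arbitrary families.}
Apply \eqref{eq:goal} to the decompositions $X_S*X_{I\setminus S}$. We get $P_SE\subseteq E$ and, by induction, $P_Se=\sum_{i\in S}P_ie$ for finite $S$. Since $P_Sz\to z$ along finite sets $S$ for every $z$, we have $e=\sum_iP_ie$. Lemma~\ref{lema:domination} then gives $\|e\|=\sum_i\|P_ie\|$. Finally, $E$ generates $\FBL[E]$, so $E_i=P_iE$ generates $X_i=P_i(\FBL[E])$. As $E_i$ is contractively complemented in $E$, the closed sublattice that it generates is $\FBL[E_i]$.
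\end{proof}

Conversely, every $\ell_1$-decomposition of $E$ induces a free decomposition of $\FBL[E]$ by \cite[Proposition~5.5]{MT1}. We obtain the following consequences.

\begin{cor}\label{cor:L}
\begin{enumerate}
\item Every isometric free factor of $\FBL[\ell_1(\Gamma)]$ is $\FBL[\ell_1(\Delta)]$ for some $\Delta\subseteq\Gamma$. In particular, if $\FBL[\ell_1]\equiv X*Y$, then $X$ or $Y$ is lattice isometric to $\FBL[\ell_1]$.
\item A lattice isometry of $\FBL[E]$ onto $\FBL[E']$ induces an isomorphism between the Boolean algebras of $L$-summands of $E$ and $E'$. It maps the free Banach lattice over each summand onto the one over the corresponding summand.
\end{enumerate}
\end{cor}

\begin{proof}
The $L$-summands of $\ell_1(\Gamma)$ are the coordinate subspaces, which gives (1). For (2), the map $E_1\mapsto\FBL[E_1]$ is an order isomorphism from the $L$-summands of $E$ onto the free factors of $\FBL[E]$, and lattice isometries preserve the latter.
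\end{proof}

\section{Isomorphic uniqueness under the projection property}\label{sec:kurosh}

Recall that a Banach lattice has the \emph{principal projection property} if every band generated by one element is a projection band. This holds for all Dedekind $\sigma$-complete lattices, and so for all order continuous ones.

\begin{theo}\label{theo:kurosh}
Let $X_1,\ldots,X_n$ be Banach lattices with the principal projection property and dimension at least three. Let $Y_1,\ldots,Y_m$ be arbitrary nonzero Banach lattices, and let
\[
 T:X_1*\cdots*X_n\longrightarrow Y_1*\cdots*Y_m
\]
be a lattice isomorphism. There is a partition $S_1,\ldots,S_m$ of $\{1,\ldots,n\}$ such that $T$ maps $\ker P_{S_j}$ onto the kernel of the projection $Q_j$ onto $Y_j$. Consequently,
\[
 Y_j\simeq\bigfree_{i\in S_j}X_i\qquad(j=1,\ldots,m).
\]
\end{theo}

\begin{proof}
Identify the two products by means of $T$, and call the resulting lattice $Z$. Choose $A$ satisfying Lemma~\ref{lema:points} for both decompositions. Require also that each $A\cap X_i$ contain three disjoint nonzero positive elements and that, for $u,z\in A\cap X_i$, it contain the projection of $u$ onto the band of $X_i$ generated by $z^+$. With $H_i=(V\cap X_i)^\sharp$ and $G_j=(V\cap Y_j)^\sharp$, we have homeomorphic identifications
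\[
 V^\sharp=H_1\times\cdots\times H_n=G_1\times\cdots\times G_m ,
\]
which respect multiplication by nonnegative scalars. We regard each $H_i$ and $G_j$ as a subset of $V^\sharp$, by setting the other coordinates equal to zero. The three disjoint elements show that $H_i$ contains at least three rays.

\smallskip\noindent\emph{Step 1: the path components of $H_i\setminus\{0\}$ are the open rays.}
It suffices to show that a path $\gamma$ in $H_i\setminus\{0\}$ locally stays in one ray. We may thus assume that $\gamma(\tau)(u)>0$ for all $\tau$, for some $u\in A\cap(X_i)_+$. Suppose that $\gamma$ passes through two points $x,x'$ on different rays. They are linearly independent on $A\cap X_i$, so there is $z\in A\cap X_i$ with $x(z)>0>x'(z)$. Write $u=u_1+u_2$, where $u_1$ is the projection of $u$ onto the band generated by $z^+$. Since $u_1\wedge u_2=0$, each $\gamma(\tau)$ is positive at exactly one of $u_1,u_2$. Moreover $x(u_2)=0$ and $x'(u_1)=0$, because $u_2\wedge z^+=u_1\wedge z^-=0$. This disconnects the parameter interval, a contradiction.

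\smallskip\noindent\emph{Step 2: local homology.}
For a Hausdorff space $M$ and $p\in M$, let $d(M,p)$ be the total dimension of the singular homology $H_*(M,M\setminus\{p\};\mathbb Q)$. By the K\"unneth formula for pairs, $d$ is multiplicative on products. By Step~1 and excision, $d(H_i,x)=1$ for $x\neq0$. Since $H_i$ is contractible and $H_i\setminus\{0\}$ has at least three path components, $d(H_i,0)\geq2$. Hence
\[
 \{x\in V^\sharp:d(V^\sharp,x)=1\}=\prod_i(H_i\setminus\{0\})=\prod_j\{y\in G_j:d(G_j,y)=1\}.
\]
Call the closures of the path components of this set \emph{orthants}. They are exactly the products $\rho_1\times\cdots\times\rho_n$ of closed rays $\rho_i\subseteq H_i$. They are also exactly the products $O_1\times\cdots\times O_m$, where $O_j$ is the closure of a path component of the $j$th factor on the right. By the first description, the orthants cover $V^\sharp$ and their intersection is $\{0\}$. Hence, for each $j$, the intersection of all the possible sets $O_j$ is $\{0\}$.

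\smallskip\noindent\emph{Step 3: each $G_j$ is a product of some of the $H_i$.}
A closed ray $\rho\subseteq H_i$ is an intersection of orthants, so it is a product with respect to $G_1\times\cdots\times G_m$. As it contains $0$ and is a single ray, it lies in one $G_j$. Suppose that two different rays of $H_i$ contain nonzero points $x\in G_j$ and $x'\in G_k$, with $j\neq k$. An orthant containing the point whose nonzero coordinates are $x$ and $x'$ would contain both $x$ and $x'$. This is impossible, since an orthant meets $H_i$ in one ray. Thus the sets $S_j=\{i:H_i\subseteq G_j\}$ form a partition, possibly with empty parts.

Let $O=\prod_i\rho_i=\prod_jO_j$ be an orthant. The set $O\cap G_j$ is the intersection of all orthants whose $j$th factor is $O_j$. By the first description of orthants, it is a product of some of the $\rho_i$, necessarily those with $i\in S_j$. Taking the union over $O$ gives
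\[
 G_j=\prod_{i\in S_j}H_i .
\]

\smallskip\noindent\emph{Step 4: passing to $Z$.}
The last equality says that $\{x\circ Q_j:x\in V^\sharp\}=\{x\circ P_{S_j}:x\in V^\sharp\}$. Since $V^\sharp$ separates the points of $V$, we get $V\cap\ker Q_j=V\cap\ker P_{S_j}$ for all $j$. The partition may depend on $A$, but there are only finitely many partitions. If none of them satisfied $\ker Q_j=\ker P_{S_j}$ for all $j$, we could choose a witness in $Z$ for each failure and put all the witnesses in $A$, a contradiction. So one partition works on $Z$. Passing to quotients gives $Y_j\simeq X_{S_j}$, and in particular $S_j\neq\varnothing$.
\end{proof}

\begin{ex}
The bound on the dimension is sharp. Let $H$ be the Poincar\'e homology sphere. As observed in \cite{MT1}, Theorem~\ref{theo:MT}(1) and the double suspension theorem give
\[
 \bigfree_{i=1}^6\R^2\simeq C(S^5)\simeq C(H)*C(S^1),
\]
whereas every finite free product of copies of $\R^2$ is isomorphic to some $C(S^k)$. The projection property cannot be omitted either, since $C(S^1)\simeq\R^2*\R^2$.
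\end{ex}

\end{document}
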